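\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{\bf Turning points of interfaces in the slow diffusion equation with strong absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the local behaviour of interfaces of bell-shaped solutions to $h_t=(h^mh_x)_x-h^n$ for all $0\le n<1$ and $m+n>1$. Interfaces never wait, and their turning times are isolated. At every reversal, either the solution converges to a self-similar reversing solution, or the interface has a contact of even integer order with its extreme position. Every integer order above the similarity exponent occurs. If $m+3n<3$, quadratic reversal is stable, so reversal is not self-similar for an open set of data. For all the exponents considered, there is also an open set of data whose interface anti-reverses with a jump in velocity.
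\end{abstract}

\section{Introduction}

This paper determines how interfaces change direction in the equation
\begin{equation}\label{heat}
h_t=(h^mh_x)_x-h^n,\qquad 0\le n<1,\quad m+n>1,
\end{equation}
where $h^0$ means the indicator function of $\{h>0\}$. The equation models, for instance, an evaporating viscous film ($m=3$, $n=0$) and a dispersing population with a constant death rate ($m=2$, $n=0$). Initial data are nonnegative, continuous, compactly supported and \emph{bell-shaped}, that is, first nondecreasing and then nonincreasing. Until the extinction time $T$, the left interface is $\ell(t)=\inf\{x:h(x,t)>0\}$. A \emph{reversal} is a strict local minimum of $\ell$, an \emph{anti-reversal} is a strict local maximum, and both are called \emph{turning times}.

Chen, Matano and Mimura \cite{CMM} studied continuity of interfaces and extinction. Galaktionov, Shmarev and V\'azquez proved Lipschitz regularity of interfaces \cite{GSV1}, and analysed turning points and the absence of waiting in the borderline case $m+n=1$ \cite{GSV2}. The initial motion generated by power-like data was found by Abdulla and King \cite{AK}.

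For $m+n>1$, Foster \emph{et al.} \cite{FPFR} proposed that an interface turns in a self-similar way:
\begin{equation}\label{reduction}
h=|t|^{\alpha}H_\pm(\xi),\quad \xi=\frac{x}{|t|^{\beta}},\quad \pm t>0,\qquad
\alpha=\frac1{1-n},\quad \beta=\frac{m+1-n}{2(1-n)}>1 .
\end{equation}
The profiles vanish with zero flux at points $A_\pm$. For $\xi>A_\pm$ they satisfy
\begin{equation}\label{ode}
(H_\pm^mH_\pm')'\pm\beta\xi H_\pm'=H_\pm^n\pm\alpha H_\pm ,
\end{equation}
and they are matched by the condition
\begin{equation}\label{match}
H_\pm(\xi)\sim(\xi/x_0)^{\alpha/\beta}\quad\text{as }\xi\to\infty,\quad\text{with a common }x_0>0 .
\end{equation}
The stationary solution $H_Q(x)=(x_+/x_Q)^{\alpha/\beta}$, with $x_Q=\sqrt{2(m+n+1)}/(m+1-n)$, is a trivial example. Foster and Pelinovsky \cite{FP} justified the local asymptotics of the profiles by invariant manifold theory and computed many nontrivial ones. Their bifurcation from $H_Q$ at integer values of $\beta$ was described by matched asymptotics in \cite{FGKP}.

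The question behind \cite{FP} is which interface dynamics are possible for bell-shaped data, and whether \eqref{reduction} describes them. To answer it, fix $t_0\in(0,T)$, move the origin to $(\ell(t_0),t_0)$, and consider the rescaled solutions
\[
h_\lambda(x,t)=\lambda^{-\alpha}h(\lambda^\beta x,\lambda t).
\]
Their limits are taken as $\lambda\to0$, locally uniformly.

\begin{theorem}\label{thm1}
At every $t_0\in(0,T)$, exactly one of the following holds.
\begin{itemize}
\item[\rm(A)] \emph{Advance.} The right derivative $\dot\ell(0^+)$ exists and is negative.
\item[\rm(R)] \emph{Retreat.} For some $c>0$, the function $\ell(t)-ct$ is nondecreasing near $t=0$.
\item[\rm(S)] \emph{Self-similar law.} $h_\lambda$ converges on $\R^2$ to a solution \eqref{reduction}--\eqref{match} with $A_\pm\ne0$, and $\ell(t)\sim A_\pm|t|^\beta$ as $t\to0^\pm$. The sign of $A_+$ is that of $x_0-x_Q$.
\item[\rm(I)] \emph{Integer law.} $h_\lambda\to H_Q$ on $\R^2$, and $\ell(t)\sim a\,t^j$ as $t\to0$ for an integer $j\ge\beta$. If $j>\beta$, then $a$ is a nonzero constant. If $j=\beta$, then $a=a(|t|)$ is slowly varying, has one sign, and tends to zero.
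\item[\rm(E)] \emph{Exceptional profile.} For $t<0$, $h_\lambda$ converges to a solution \eqref{reduction} with $A_-\ne0$ and $\liminf_{\xi\to\infty}\xi^{-2}H_-^m>0$. Here $\ell(t)\sim A_-|t|^\beta$ as $t\to0^-$, and $t^\beta\ll-\ell(t)\ll t$ as $t\to0^+$.
\end{itemize}
In particular, every reversal is of type {\rm(S)} with $A_\pm>0$, or of type {\rm(I)} with $j$ even and $a>0$.
\end{theorem}

\begin{theorem}\label{thm2}
Every compact subinterval of $(0,T)$ is a finite union of intervals on which $\ell$ is strictly monotone. In particular, the interface never waits.
\end{theorem}

The next theorem shows that alternatives to the self-similar law do occur. The set of bell-shaped data is given the topology of $L^1\cap L^\infty$.

\begin{theorem}\label{thm3}
\begin{itemize}
\item[\rm(a)] For every integer $j>\beta$ and either sign of $a$, some solution has a point of type {\rm(I)} with this order and sign. There are solutions with arbitrarily many turning times.
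\item[\rm(b)] If $m+3n<3$, that is, $\beta<2$, then quadratic reversals and quadratic anti-reversals persist under small perturbations of the data.
\item[\rm(c)] For all $m,n$ in \eqref{heat}, there is a nonempty open set of data whose interface has an anti-reversal of type {\rm(A)}. Such an interface has a corner.
\end{itemize}
\end{theorem}

The proofs use intersection counting \cite{Ang,Mat}, improvement of flatness by compactness \cite{DS}, and a three-scale argument in the spirit of \cite{Sim}. The integer laws are analogous to the type II blow-up of Herrero and Vel\'azquez \cite{HV}. Their spatial profiles are the Kummer polynomials found at the bifurcation points in \cite{FGKP}. Without absorption, corners at the end of a waiting time were constructed in \cite{ACV}. The two main new tools are Lemma \ref{wedge}, which controls mass arriving from outside the self-similar region, and Lemma \ref{barrier}, whose barriers hold across the nonlinear layer at the interface.

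We set up the comparison of level sets in \S2 and construct the self-similar limits in \S3. Solutions close to $H_Q$ are studied in \S4, where Theorems \ref{thm1} and \ref{thm2} are proved. Theorem \ref{thm3} is proved in \S5, and \S6 lists what remains open.

\section{Level sets and their intersections}

\subsection{Basic properties}

Put
\[
\theta=\frac1{2\beta-1}\in(0,1),\quad k=\beta+n\alpha,\quad b=k+\beta-1,\quad \kappa=\sqrt{k\alpha^{1-2\beta}},\quad H_*=\alpha^{-\alpha}.
\]
Where $h>0$, the pressure $v=h^m/m$ and the function $g=\alpha h^{1-n}$ satisfy
\begin{equation}\label{vg}
v_t=mvv_{xx}+v_x^2-(mv)^{1-\theta},\qquad
g_t=\frac{\kappa^2}{k}g^{2\beta-1}\Big(g_{xx}+b\frac{g_x^2}{g}\Big)-1 .
\end{equation}
We call the solutions $g=(t_e-t)_+$ \emph{flat}.

We use the standard theory of continuous weak solutions \cite{Car,Kal,Vaz}: existence, uniqueness, comparison, finite propagation, $L^1$ contraction, and Kato's inequality $(m+1)\partial_t|h_1-h_2|\le\partial_x^2|h_1^{m+1}-h_2^{m+1}|$. Testing the latter with $\varphi=(1+x^2)^{-1-1/m}$ gives
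\begin{equation}\label{kato}
\frac d{dt}\int|h_1-h_2|\varphi\le Ca(t)\int|h_1-h_2|\varphi\qquad\text{if } h_1^m,h_2^m\le a(t)(1+x^2).
\end{equation}
Where it is positive, a solution is smooth, and analytic in $x$ \cite{Fr}. Since $h(\cdot,t)$ has compact support, it cannot agree with a constant or with $H_Q$ on an interval where it is positive.

The pressure is the limit of smooth solutions $v\ge\eps$ of \eqref{vg} with the absorption replaced by $f_\eps(v)=(mv)^{1-\theta}-(m\eps)^{1-\theta}$. These stay bell-shaped by Sturm's theorem, and hence so does $h$. Their second derivative $z=v_{xx}$ satisfies
\[
z_t=mvz_{xx}+2(m+1)v_xz_x+(m+2)z^2-f_\eps'z-f_\eps''v_x^2 .
\]
As $f_\eps'\ge0\ge f_\eps''$, the Aronson--B\'enilan estimate follows (cf.\ \cite{AB,GSV1}):
\begin{equation}\label{AB}
v_{xx}\ge-\frac1{(m+2)t},
\end{equation}
where $t$ is measured from the initial time.

Given such a lower bound, a local bound on $v$ yields one on $v_x$. Thus the flux $h^mh_x=hv_x$ is continuous. By the weak form of \eqref{heat}, locally bounded families with a common lower bound on $v_{xx}$ are locally equicontinuous. They converge along subsequences, and smoothly so where the limit is positive. Finally, $h_t\le(hv_x)_x$ implies
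\begin{equation}\label{mass}
\int_a^{\gamma(t)}h\,dx\ \text{ is nonincreasing in $t$, if }\ h_x(a,t)\ge0\ \text{ and }\ \dot\gamma\le-v_x(\gamma,t).
\end{equation}

\begin{lemma}\label{nondeg}
If solutions $h^i$ tend to zero uniformly near a point, then they vanish in a fixed neighbourhood of that point for large $i$.
\end{lemma}

\begin{proof}
For $t<t_1$, let $\bar g=c\,((x-x_1)^2+(t_1-t)^{2\beta})^{1/(2\beta)}$. Then $\bar g_t\ge-c$, and by homogeneity the diffusion term in \eqref{vg} is $O(c^{2\beta})$. So $\bar g$ is a positive supersolution for small $c$. Comparison in a small cylinder gives $h^i(x_1,t_1)=0$, uniformly in $(x_1,t_1)$.
\end{proof}

\subsection{The equation for level sets}

By the strong maximum principle and analyticity, $h_x>0$ between the left interface and the maximum of $h$. On this part of the graph, define $X(\rho,t)$ by
\[
g(\kappa X(\rho,t),t)=\rho,\qquad \kappa X(0,t)=\ell(t).
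\]
With $p=\rho^{1-\beta}X_\rho$, equation \eqref{vg} becomes
\begin{equation}\label{X}
X_t=\mathcal V[X]:=X_\rho-\frac{\rho^{\beta-k}}{k}\Big(\frac{\rho^b}{X_\rho}\Big)_\rho
=\rho^{\beta-1}\Big(p-\frac1p-\frac\rho k\Big(\frac1p\Big)_\rho\Big).
\end{equation}
The quantity $\rho^b/X_\rho=\rho^k/p$ is a constant multiple of the flux. The solution $H_Q$ corresponds to $X_0=\rho^\beta/\beta$, and $h_\lambda$ to $X_\lambda=\lambda^{-\beta}X(\lambda\rho,\lambda t)$.

\begin{lemma}\label{cont}
For $0<t<T$, the function $X$ is continuous up to $\rho=0$.
\end{lemma}

\begin{proof}
The function $\phi=1/X_\rho>0$ solves $\phi_t=\phi_\rho+k^{-1}\phi^2(\rho^{2\beta-1}\phi_\rho+b\rho^{2\beta-2}\phi)_\rho$. Fix small $\rho_1$ and $\delta$, and let $\psi=\eps(\rho-(t_*-t)/2)^{1/2}$ on the region
\[
(t_*-t)/2\le\rho\le\rho_1,\qquad t_*-\delta\le t<t_* .
\]
We have $\psi_t=\psi_\rho/2$ and $\psi^2\psi_{\rho\rho}=-\eps^2\psi_\rho/2$, and the other terms of the equation are positive. For small $\eps$, locally uniformly in $t_*$, $\psi$ is therefore a strict subsolution which lies below $\phi$ on the parabolic boundary. Hence $X_\rho(\rho,t_*)\le\eps^{-1}\rho^{-1/2}$, so $X(\rho,t)\to X(0,t)$ locally uniformly in $t$.
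\end{proof}

Suppose that bell-shaped solutions converge locally uniformly, and that the limit has a function $X$ which is continuous and strictly increasing in $\rho$. Then Lemma \ref{nondeg} shows that their functions $X$ converge locally uniformly, up to $\rho=0$. In particular, $X$ depends continuously on the data.

A \emph{subsolution} on a rectangle $[0,\rho_1]\times[t_1,t_2]$ is a continuous function $X$, smooth with $X_\rho>0$ and $X_t\le\mathcal V[X]$ for $\rho>0$, such that $\rho^b/X_\rho\to0$ uniformly as $\rho\to0$. \emph{Supersolutions} satisfy the opposite inequality. Constants may be added to either. Let $\Gamma$ be the bottom of the rectangle followed by its right side, and let $\Gamma'$ be the left side followed by the top. Both arcs start at $(0,t_1)$.

\begin{lemma}\label{trace}
Let $X^1$ be a subsolution and $X^2$ a supersolution. Every point of the set $\{X^1>X^2\}$ is joined to $\Gamma$ by a path in this set. If $G_1,\dots,G_N$ are sets of this form with $G_i\cap G_{i+1}=\emptyset$, and $\Gamma'$ visits them in this order, then so does $\Gamma$.
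\end{lemma}

\begin{proof}
Suppose that a component misses $\Gamma$. Let $u=X^1-X^2$ on it and $u=0$ elsewhere, and put $F^i=\rho^b/X^i_\rho$. For $\rho_0>0$,
\[
\frac12\frac d{dt}\int_{\rho_0}^{\rho_1}\rho^{k-\beta}u^2\le\int_{\rho_0}^{\rho_1}\rho^{k-\beta}uu_\rho+\frac1k\int_{\rho_0}^{\rho_1}u_\rho(F^1-F^2)+\frac1k u\,(F^1-F^2)\Big|_{\rho_0}.
\]
The first integral on the right is nonpositive after integration by parts, because $k\ge\beta$. The second has a nonpositive integrand. Letting $\rho_0\to0$ gives $u\equiv0$, a contradiction. For the last assertion, paths in consecutive sets are disjoint. By the Jordan curve theorem, their ends have the same order on $\Gamma$ as on $\Gamma'$.
\end{proof}

We need one travelling wave. Its flux, as a function of $h$, solves $F'=h^{m+n}/F-\kappa$. On a bounded interval, $h^{m+n}/\kappa$ is a supersolution of this equation, and $ch^{m+n}$ is a subsolution for small $c$. A solution between them gives a solution $X=W(\rho)+t$ of \eqref{X}, with $W(0)=0$ and with $W'\ge1$ locally bounded.

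\begin{lemma}\label{cross}
Let $X$ be a solution on a rectangle and let $u=X-W-t$. Suppose that $u>2$ on the right side, and that $u_\rho>0$ at the points of the bottom where $|u|\le2$. Then $u$ is locally nondecreasing along $\Gamma'$ wherever $|u|<2$.
\end{lemma}

\begin{proof}
If $|a|<2$, then $u-a$ never passes from positive to negative values along $\Gamma$. By Lemma \ref{trace}, the same is true along $\Gamma'$.
\end{proof}

\section{Self-similar limits}

Call a solution \emph{normalized} if $\ell(0)=0$ and, for $|t|\le1$, it is bell-shaped, $v_{xx}\ge-1/(4m)$, $\max_xg>1$, and $h_x\ge0$ for $x\le1$. For small $\lambda$, $h_\lambda$ is normalized, so we assume that $h$ is. We write $\tau=-t$ for $t<0$.

\subsection{Bounds near the interface}

In this subsection, constants $C$ depend only on $m$ and $n$. We begin with a Harnack inequality of the type in \cite{AC}. The coefficient of $x/\tau$ in \eqref{H2} must be exactly one.

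\begin{lemma}
If $h(x_1,t_1)=0$ and $-1\le t<t_1\le1$, then
\begin{equation}\label{H1}
v(x,t)\le C\Big(\frac{(x-x_1)^2}{t_1-t}+(t_1-t)^{2\beta-1}\Big).
\end{equation}
Moreover,
\begin{equation}\label{H2}
v_x(x,-\tau)\le x/\tau+Cx^{1-1/\beta}\qquad\text{for }\tau^\beta\le x\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $d=t_1-t$, $\zeta=(x-x_1)/d$ and $\psi(\sigma)=v(x_1+\zeta\sigma,t_1-\sigma)$. Where $\psi>0$, \eqref{vg} gives
\begin{equation}\label{segment}
\psi'\le\zeta^2/4+(m\psi)^{1-\theta}-m\psi v_{xx}.
\end{equation}
Hence $\bar\psi=\max_{[0,d]}\psi$ satisfies $\bar\psi\le d\,[\zeta^2/4+(m\bar\psi)^{1-\theta}+\bar\psi/4]$, which yields \eqref{H1}.

Now take $(x_1,t_1)=(0,0)$ and $\tau^\beta\le x\le2$. Inserting $\bar\psi\le Cx^2/\tau$ on the right and using $1+\theta=2\beta\theta$, we obtain $v\le x^2/(4\tau)+Cx^{2-1/\beta}$. Semiconvexity gives $xv_x(x,t)\le v(2x,t)+Cx^2$, and \eqref{H2} follows.
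\end{proof}

Set $M(r,\tau)=\int_0^{r^\beta}h(x,-\tau)\,dx$. By \eqref{mass} and \eqref{H2}, there is $B=B(m,n)\ge1$ such that
\begin{equation}\label{curves}
M\text{ is nondecreasing in $\tau$ along the curves } r=c\tau^{1/\beta}+B\tau\le1,\quad c\ge0 .
\end{equation}
Indeed, $\beta\,dr/d\tau=r/\tau+(\beta-1)B$ on these curves. By semiconvexity, the slope $c_+=\lim_{x\to0^+}v(x,0)/x$ exists.

\begin{lemma}\label{slope}
If $c_+>0$, then $\dot\ell(0^+)=-c_+$. If $c_+=0$, then $v_x\to0$ at the origin, $\liminf_{t\to0^+}\ell(t)/t\ge0$, and $\ell(-\tau)\le(2B\tau)^\beta$ whenever $2B\tau\le1$.
\end{lemma}

\begin{proof}
The pressure $c(x+c't)_+$ is a supersolution of \eqref{vg} if $c'=c$. If $c'<c$, it is a subsolution where it is small. Comparison on a small rectangle, with $c>c_+$ and $c<c_+$ respectively, proves the first claim.

Let $c_+=0$. Since $0\le v_x(x,t)\le v(x+\delta,t)/\delta+C\delta$ for every $\delta>0$, we have $v_x\to0$ at the origin. By \eqref{mass}, $\ell(t)+\eps t$ is then nondecreasing near $0$ for every $\eps>0$. If $\ell(-\tau_1)>(2B\tau_1)^\beta$, then $M$ vanishes for $\tau\le\tau_1$ on a curve \eqref{curves} with $c>0$. This gives $\ell(-\tau)\ge c^\beta\tau$, a contradiction.
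\end{proof}

The next lemma extends a bound from the region $x\lesssim\tau^\beta$ to the much larger region $x\lesssim\tau$.

\begin{lemma}\label{wedge}
There are $\eta\in(0,1/4)$ and $C_0$, depending only on $m,n$, with the following property. Let $R\ge1/\eta$, $\Lambda^m\le\eta R$ and $0\le\tau_*<\tau_1\le\eta/R$. Suppose that $h((R\tau)^\beta,-\tau)\le\Lambda(R\tau)^\alpha$ for $\tau_*<\tau\le2\tau_1$. Then, with $c=\frac12(R/e)^\beta\tau_1^{\beta-1}$,
\[
h(x,-\tau)\le C_0\Lambda\max(x_+^{1/\beta},R\tau)^\alpha\qquad\text{for } x\le c\tau,\quad \tau_*<\tau\le\tau_1 .
\]
\end{lemma}

\begin{proof}
All times below satisfy $\tau_*<\tau\le2\tau_1$. Put $q=1/(2m+2)$, $\gamma=q(1-1/\beta)$, $\sigma=\tau/\tau_1$, and
\[
D(\tau)=R\tau_1\sigma^{1/\beta}\exp(\sigma^\gamma-1).
\]
The ratio $D/(R\tau)$ is decreasing and equals $1$ at $\tau_1$. We claim that
\begin{equation}\label{claim}
M(r,\tau)\le\Lambda\,(4\max(r,R\tau))^{\alpha+\beta}\qquad\text{for } r\le D(\tau).
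\end{equation}
This suffices, because $xh(x,t)\le\int_0^{2x}h$ and $D^\beta\ge2c\tau$.

By hypothesis, $M(R\tau,\tau)\le\Lambda(R\tau)^{\alpha+\beta}$, so \eqref{claim} holds for $\tau\ge\tau_1$. Suppose that it holds for $\tau\ge2\tau'$. We prove it for $\tau\ge\tau'$. Let $R\tau\le r\le D(\tau)$, and put
\[
\delta=\delta_0(R\tau/r)^q,\qquad \delta_0=(2^\gamma-1)/6 .
\]
If $B\eta\le\delta_0$, then $B\tau\le\delta r$. So the curve \eqref{curves} through $((1+\delta)r,\tau)$ reaches time $2\tau$ at a radius at most $2^{1/\beta}(1+2\delta)r$. This expression increases with $r$, and at $r=D(\tau)$ we have $2\delta\le(2^\gamma-1)\sigma^\gamma$. It is therefore at most $D(2\tau)$.

The induction hypothesis now gives $M((1+\delta)r,\tau)\le C\Lambda r^{\alpha+\beta}$. By monotonicity, $h\le C\Lambda r^\alpha/\delta$ at $x=((1+\delta/2)r)^\beta$. By semiconvexity and $m\alpha=2\beta-1$,
\[
v_x(r^\beta,-\tau)\le C(\Lambda^m\delta^{-m-1}+1)r^{\beta-1}\le C\eta\,(Rr/\tau)^{1/2}r^{\beta-1}.
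\]
Fix $\eta$ so that $C\eta\le1/2$. By \eqref{mass}, in the region considered, $M$ is nondecreasing in $\tau$ along the curves $\sqrt r-\sqrt{R\tau}/(2\beta)=\mathrm{const}$. On them $d\log r/d\log\tau\le1/(2\beta)$, whereas $d\log D/d\log\tau\ge1/\beta$. As $\tau$ increases, the curve through $(r,\tau)$ therefore stays below $D$ until it meets the line $r=R\tau$. It does so at a radius at most $4r$, which proves \eqref{claim}.
\end{proof}

\subsection{The profile $H_-$ ($t<0$)}

\begin{proposition}\label{back}
Let $c_+=0$. Then $A_-=\lim_{t\to0^-}\ell(t)/|t|^\beta\in[-\infty,\infty)$ exists, and $h_\lambda\to|t|^\alpha H_-(\xi)$ for $t<0$. The profile $H_-$ is nondecreasing, is positive exactly on $(A_-,\infty)$, and solves \eqref{ode} there. The function $H_-^m$ is convex. If $A_-=0$, then $H_-=H_Q$. If $A_-=-\infty$, then $H_-\equiv H_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: the interface.} Let $s=-\log\tau$ and $A(s)=\ell(-\tau)/\tau^\beta$. Fix $\lambda=e^{-\sigma}<1$. The functions $h(\cdot,0)$ and $h_\lambda(\cdot,0)$ have different supports, so by analyticity $X(\rho_1,0)\ne X_\lambda(\rho_1,0)$ for some $\rho_1$. Unless the two interfaces coincide for all small $\tau$, choose $t_1<0$, close to $0$, at which they differ. On $[0,\rho_1]\times[t_1,0]$, the difference $X-X_\lambda$ then has finitely many zeros on $\Gamma$. In both cases, Lemma \ref{trace} shows that $A(s+\sigma)-A(s)$ is eventually nonnegative or eventually nonpositive.

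By Baire's theorem, one sign and one threshold for $s$ serve for a whole interval of $\sigma$. Every large number is a sum of elements of that interval. Hence either $A(s)\le\liminf A$ for all large $s$, or $A(s)\ge\limsup A$ for all large $s$. So $A_-$ exists, and $A_-<\infty$ by Lemma \ref{slope}.

\emph{Step 2: the profile equation.} Put $f(H)=H^n-\alpha H$, which is positive on $(0,H_*)$. Let $\phi$ be a positive solution of \eqref{ode}, with the lower sign, on its maximal interval $(\xi_-,\xi_+)$. The pair $(\phi^{m+1},\phi^m\phi'-\beta\xi\phi)$ solves a system with at most linear growth. So at a finite endpoint $\phi\to0$, and the flux $F=\phi^m\phi'$ has a finite limit.

Critical points of $\phi$ below $H_*$ are strict minima. Therefore, if $\xi_-$ is finite, $\phi$ increases until it reaches $H_1=H_*/2$. (It cannot stay below $H_1$, since then $F'\ge f(\phi)\ge c>0$ for large $\xi$.) Its inverse $\Xi(H)$ satisfies
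\begin{equation}\label{sys}
\Xi'=H^m/F,\qquad F'=\beta\Xi+H^mf(H)/F,\qquad 0<H\le H_1 .
\end{equation}
We need two facts, for a given $A\in\R$.

(i) \emph{The solutions with $\xi_-=A$ form a null set of Cauchy data.} The vector field \eqref{sys} has negative divergence, so areas increase as $H$ decreases. If the set had positive measure, Egorov's theorem would give a subset of positive measure on which $\Xi\to A$ uniformly and $F$ stays bounded as $H\to0$. The area of its image would tend to zero, a contradiction.

(ii) \emph{At most one solution has $\xi_-=A$ and zero flux there.} Given two, let $\delta=\max_{[0,H_2]}|\Xi_1-\Xi_2|$, and put $K_i=\int_0^Hf\,d\Xi_i=F_i-\beta\int_0^H\Xi_i$. Wherever $|K_1-K_2|>\beta\delta H$, the difference $F_1-F_2$ has the sign of $K_1-K_2$, so $(K_1-K_2)'$ has the opposite sign. Hence $|K_1-K_2|\le\beta\delta H$ on $[0,H_2]$. Integrating $\Xi_1-\Xi_2=\int_0^Hf^{-1}d(K_1-K_2)$ by parts gives $\delta\le CH_2^{1-n}\delta$. So $\delta=0$ for small $H_2$.

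\emph{Step 3: all limits are stationary.} The function $w(\xi,s)=\tau^{-\alpha}h(\xi\tau^\beta,-\tau)$ solves
\[
w_s=(w^mw_\xi)_\xi-\beta\xi w_\xi-f(w)
\]
and is locally bounded by \eqref{H1}. Let $\bar w$ be a limit of $w(\cdot,s_i+\cdot)$ with $s_i\to\infty$. It is nondecreasing in $\xi$ and vanishes for $\xi\le A_-$. Also $\bar w^m$ is convex, because $(v_\lambda)_{xx}\ge-C\lambda$.

Moreover, $\bar w>0$ for $\xi>A_-$. Otherwise \eqref{mass} and the local bound on $(v_\lambda)_x$ would make $\bar w$ vanish on an open subset of $\{\xi>A_-\}$. By Lemma \ref{nondeg}, this contradicts $A(s)\to A_-$.

Let $\phi$ be as in Step 2, with $\xi_+>A_-$, and exclude the case $\xi_-=A_-\in\R$. For large $s$, the difference $w-\phi$ has no zeros near the ends of $(\xi_-,\xi_+)$. Indeed, at a finite endpoint greater than $A_-$ we have $w>0=\phi$. Near an infinite endpoint, or one smaller than $A_-$, we have $w=0<\phi$. Locally in $s$, all zeros thus lie in a compact set where $w-\phi$ solves a uniformly parabolic linear equation. By Angenent's theorem \cite{Ang}, their number is finite and nonincreasing, and it drops at every multiple zero. So $w-\phi$ has only simple zeros for large $s$.

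Suppose that $\bar w_s(\xi_0,s_0)\ne0$ with $\xi_0>A_-$. Let $\phi$ be tangent to $\bar w(\cdot,s_0)$ at $\xi_0$. At this point, the map $(\xi,s)\mapsto(\bar w-\phi,\bar w_\xi-\phi')$ has Jacobian $-\bar w_s^2/\bar w^m\ne0$, so its zero persists under perturbation. Every solution close to $\phi$ is therefore tangent to $w(\cdot,s)$ at arbitrarily large $s$. All these solutions must have $\xi_-=A_-\in\R$, contrary to (i).

Hence $\bar w=H(\xi)$. If $A_-$ is finite, (ii) determines $H$, and $H=H_Q$ if $A_-=0$.

\emph{Step 4: the case $A_-=-\infty$.} By convexity, $F=H^mH'$ is nondecreasing, and $F\le CH$ for $\xi\le0$. There $f(H)=F'+\beta|\xi|H'\ge0$, so $H\le H_*$. If $H(\xi_1)<H_*$ for some $\xi_1\le-1$, then
\[
\frac c{|\xi|}\le\frac{F'+\beta H'}{H^n}\le\Big(\frac F{H^n}\Big)'+C\frac{H'}{H^n}\qquad\text{for }\xi\le\xi_1 .
\]
The right side has a bounded primitive and the left side does not. Hence $H\equiv H_*$.
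\end{proof}

\subsection{Connection with the profile $H_+$ ($t>0$)}

\begin{proposition}\label{forward}
Let $c_+=0$. If $\liminf_{\xi\to\infty}\xi^{-2}H_-^m>0$, then {\rm(E)} holds. If $A_-=-\infty$, then {\rm(R)} holds. In the remaining case, $h_\lambda$ converges on $\R^2$ to a solution \eqref{reduction}--\eqref{match}, and $\ell(t)/|t|^\beta\to A_\pm$. In that case $x_0=x_Q$ if and only if $A_-=0$, and the limit is then $H_Q$.
\end{proposition}

\begin{proof}
Suppose that $\ell(t_i)\ge-Ct_i^\beta$ along a sequence $t_i\to0^+$. Apply \eqref{H1} to $h_{t_i}$ with $(x_1,t_1)=(-C,1)$. It bounds $h_{t_i}(1,t)$ uniformly for $-1\le t<0$, so $H_-^m\le C\xi^{2-1/\beta}$ for large $\xi$. With Lemma \ref{slope} and Proposition \ref{back}, this proves the first assertion.

From now on, let $\liminf\xi^{-2}H_-^m=0$. Choose $R\ge1/\eta$ with $H_-(R^\beta)^m<\eta R^{2\beta}$. Then Lemma \ref{wedge} applies with $\Lambda^m=\eta R$, $\tau_*=0$ and small $\tau_1$. Near the origin we also have $v_x\le c/2$. If $x\ge c\tau$ is small, \eqref{mass} along a line of speed $c/2$ gives
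\[
\int_0^xh(y,-\tau)\,dy\le\int_0^{2x}h(y,-2x/c)\,dy\le Cx^{1+\alpha/\beta}.
\]
Consequently $h(x,-\tau)\le C(x_+^{1/\beta}+\tau)^\alpha$ for all $x$ and all small $\tau\ge0$.

For $t>0$, compare $v$ with the supersolutions $(x+\mu^\beta)_+^2/[2(m+2)(c'\mu-t)]$. If $c'$ is small, they dominate $v$ at $t=0$ for every $\mu>0$. It follows that $\ell(t)\ge-Ct^\beta$, and that $h_\lambda^m\le C(1+x^2)$ on bounded time intervals.

The family $h_\lambda$ is thus locally equicontinuous on $\R^2$. So it converges for $t\le0$, and by \eqref{kato} it also converges for $t>0$. The limit $\bar h$ is scale invariant. It therefore has the form \eqref{reduction}, with $\bar h(x,0)=\gamma x_+^{\alpha/\beta}$ for some $\gamma\ge0$.

If $A_-=-\infty$, then $g_\lambda\to-t$ for $t\le0$, and $\partial_xg_\lambda(\cdot,-1)\to0$. For a small fixed $\lambda$, Lemma \ref{cross} applies to $X_\lambda$ on $[0,2]\times[-1,t_2]$ with some $t_2>0$. Hence $X_\lambda(0,t)-t$ is nondecreasing near $0$, which is (R).

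Let $A_-$ be finite. Convexity of the limit pressure gives $\bar g_t\ge-1$. If $\gamma=0$, then $H_-$ would be bounded, although $H_-^m$ is convex and nonconstant. So $\gamma>0$, and \eqref{match} expresses the continuity of $\bar h$ at $(1,0)$. Lemma \ref{nondeg} gives $\ell(t)/t^\beta\to A_+$. If $A_-=0$, then $\bar h=H_Q$ by \eqref{kato}.

Conversely, let $x_0=x_Q$. Write $\bar X-X_0=\rho^\beta\psi(\sigma)$ with $\sigma=\tau/\rho$. Then $\psi$ is smooth at $0$ and $\psi(0)=0$. Near $(\rho,t)=(1,0)$, the difference $\bar X-X_0$ solves a uniformly parabolic linear equation, which reads
\[
a(\sigma)\sigma^2\psi''+(1+O(\sigma))\psi'=O(|\psi|),\qquad a>0 .
\]
At a maximum point of $|\psi'|$ on $[0,\sigma_0]$ we have $\sigma^2\psi'\psi''\ge0$. Hence $\max|\psi'|\le C\sigma_0\max|\psi'|$, and $\psi=0$ for small $\sigma\ge0$. So $H_-=H_Q$ and $A_-=0$.
\end{proof}

\section{Solutions close to the stationary profile}

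\subsection{Linear approximation}

Write $Y=X-X_0$. The linearization of \eqref{X} at $X_0$ is
\begin{equation}\label{lin}
Y_t=LY:=k^{-1}(\rho Y_{\rho\rho}+\nu Y_\rho),\qquad\nu=2k-\beta+1>2 .
\end{equation}
Its homogeneous polynomial solutions are the multiples of
\[
Y_j=\sum_{i=0}^j\binom ji\frac{(k\rho)^i}{(\nu)_i}\,t^{j-i},\qquad(\nu)_i=\nu(\nu+1)\cdots(\nu+i-1).
\]
Note that $Y_j(0,t)=t^j$. Let $\PP_N$ be the span of $Y_0,\dots,Y_N$, let $Q_\lambda=[0,\lambda]\times[-\lambda,\lambda]$, and let $\|\cdot\|$ be the maximum norm on $Q_1$.

A bounded solution $Z$ of \eqref{lin} inside $Q_1$ is smooth on $Q_{1/2}$, up to $\rho=0$, with each derivative bounded by a multiple of $\sup|Z|$. To see this, cut off $Z$ near $\rho=1$ and $t=-1$, and apply Duhamel's formula with the kernel \cite{EM}
\[
c\,t^{-\nu}y^{\nu-1}e^{-k(\rho+y)/t}\sum_{i\ge0}\frac{(k^2\rho y/t^2)^i}{i!\,(\nu)_i}.
\]
The formula applies because bounded solutions of the Cauchy problem are unique: the positive solution $\rho^{1-\nu}+Y_1(\rho,t+1)$ blows up at both ends.

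Perturbations of $X_0$ are not small relative to $X_0$ near $\rho=0$. The following barriers nevertheless justify \eqref{lin} there.

\begin{lemma}\label{barrier}
Let $\Psi\in\PP_N$ and $\|\Psi\|\le\eps$, with $\eps$ small. On $Q_1$ there are a supersolution $X^+$ and a subsolution $X^-$, continuous in $\Psi$, such that
\[
0\le\pm(X^\pm-X_0-\Psi)\le C_N\eps^{1+\theta}.
\]
Consequently, every solution on a rectangle $[0,\rho_1]\times[t_1,t_2]\subset Q_1$ satisfies
\begin{equation}\label{max}
\pm(Y-\Psi)\le\max_\Gamma\,[\pm(Y-\Psi)]+C_N\eps^{1+\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be large, with $K\eps^\theta\le1$. Define
\[
U=\Psi_\rho\mp K\eps^{1+\theta}\rho^{-1/2},\quad z=\rho^{1-\beta}U,\quad p=z+\sqrt{1+z^2},\quad X^\pm=\Psi(0,t)+\int_0^\rho y^{\beta-1}p(y,t)\,dy .
\]
We have $|z|\le C\eps\rho^{1/2-\beta}$, so the flux $\rho^k/p\le\rho^k(1+2|z|)$ tends to zero with $\rho$. The function $E=z/\sqrt{1+z^2}$ satisfies $|E|\le|z|^\theta\le C\eps^\theta\rho^{-1/2}$. Since $p-1/p=2z$ and $(1/p)_\rho=-(1-E)z_\rho$,
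\[
\mathcal V[X^\pm]=2U+\frac{1-E}k\big(\rho U_\rho-(\beta-1)U\big)
=L\Psi+O(\eps|E|)\mp\frac{K\eps^{1+\theta}}{\rho^{1/2}}\Big[2-\frac{1-E}{k}\Big(\beta-\frac12\Big)\Big].
\]
The last bracket is at least $1/k$, because $|E|<1$ and $k\ge\beta$. Also
\[
X^\pm_t=\Psi_t(0,t)+\int_0^\rho(1+E)\Psi_{\rho t}=\Psi_t+O(\eps^{1+\theta}).
\]
Hence $\pm(X_t^\pm-\mathcal V[X^\pm])\ge(K/k-C)\eps^{1+\theta}\rho^{-1/2}\ge0$, with $C$ independent of $K$.

Finally, $0\le p-1-z\le zE$ gives $|X^\pm-X_0-\Psi|\le C_N\eps^{1+\theta}$. Adding constants gives the stated signs, and \eqref{max} follows from Lemma \ref{trace}.
\end{proof}

\begin{lemma}\label{compact}
Let $X^i$ be solutions on $Q_1$ and let $\Psi_i\in\PP_N$. Suppose that
\[
\|\Psi_i\|\le\eps_i\to0,\qquad\|Y^i-\Psi_i\|\le\eta_i\le\eps_i,\qquad\eps_i^{1+\theta}=o(\eta_i).
\]
Then a subsequence of $Z^i=(Y^i-\Psi_i)/\eta_i$ converges, uniformly on $Q_{1/2}$, to a solution $Z$ of \eqref{lin} in $Q_1$ with $|Z|\le1$.
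\end{lemma}

\begin{proof}
Away from $\rho=0$, the solutions $h^i$ converge to $H_Q$ uniformly, hence smoothly. In the interior, $Y^i$ therefore solves a linear equation whose coefficients tend smoothly to those of \eqref{lin}. Its derivatives are locally $O(\eps_i)$, so $(\partial_t-L)Y^i=O(\eps_i^2)=o(\eta_i)$. This gives interior convergence of a subsequence to a solution $Z$.

Fix a small $\delta$, let $|t_*|\le1/2$, and apply \eqref{max} on $[0,\delta^2]\times[t_*-\delta,t_*]$ with the polynomials
\[
\Psi_i+\eta_i\big[Z(0,t_*)\mp3\delta^{-1}Y_1(\rho,t-t_*)\big].
\]
On this rectangle $-3\delta^{-1}Y_1(\rho,t-t_*)=3(t_*-t)/\delta+O(\delta)$. The quantity $|Z^i-Z(0,t_*)|$ is at most $2$ on the bottom, and at most $C\delta+o(1)$ on the right side. We conclude that $|Z^i(\rho,t_*)-Z(0,t_*)|\le C\delta+o(1)$ for $\rho\le\delta^2$, uniformly in $t_*$.
\end{proof}

Arguing by contradiction, and using the Taylor polynomial of $Z$, we obtain the following.

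\begin{corollary}\label{improve}
For each $N$ there is $C_N$ such that, for each $r\in(0,1/2)$, the following holds when $\eps$ is small enough. If $\Psi\in\PP_N$, $\|\Psi\|\le\eps$, and $\|Y-\Psi\|\le\eps'$ with $\eps^{1+\theta/2}\le\eps'\le\eps$, then there is $\Psi'\in\PP_N$ with $\|\Psi'\|\le C_N\eps'$ and
\[
|Y-\Psi-\Psi'|\le C_N\eps'\mu^{N+1}\quad\text{on }Q_\mu,\qquad r^2\le\mu\le1/2 .
\]
\end{corollary}

Fix an integer $j>\beta$, and let $\Pi$ be the $L^2(Q_1)$ projection onto $\PP_j$. Given a solution on $Q_1$, a number $\eps\ne0$ and a ratio $r$, put
\[
\mathcal SZ=r^{-j}Z(r\rho,rt),\qquad Z_i=\eps^{-1}\mathcal S^iY,\qquad\Pi Z_i=a_iY_j+P_i,\quad P_i\in\PP_{j-1}.
\]
We have $\mathcal SY_j=Y_j$. For small $r$, the operator $\mathcal S^{-1}$ has norm at most $1/2$ on $\PP_{j-1}$.

\begin{lemma}\label{iterate}
Let $\sigma=\frac12\min(1,\theta(j-\beta))$. There are $r$ and $C$, depending only on $j,m,n$, such that the following holds for $0<\delta\le1$, $|\eps|\le\eps_0(\delta)$ and all $i\ge0$. If $\|Z_i-\Pi Z_i\|\le\delta r^{\sigma i}$, $|a_i|\le2$ and $\|P_i\|\le1$, then
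\[
\|Z_{i+1}-\Pi Z_{i+1}\|\le\delta r^{\sigma(i+1)},\qquad|a_{i+1}-a_i|+\|P_{i+1}-\mathcal SP_i\|\le C\delta r^{\sigma i}.
\]
\end{lemma}

\begin{proof}
We have $X_{r^i}=X_0+\eps_iZ_i$ with $\eps_i=\eps r^{i(j-\beta)}$. Apply Corollary \ref{improve} to this solution, with $\Psi=\eps_i\Pi Z_i$ and $\eps'=|\eps_i|\delta r^{\sigma i}$. This is allowed because $|\eps_i|^{\theta/2}\le|\eps|^{\theta/2}r^{\sigma i}$. We obtain $Z_{i+1}=\mathcal S(\Pi Z_i+\Psi')+E$, where $\|\Psi'\|\le C_j\delta r^{\sigma i}$ and $\|E\|\le C_j\delta r^{\sigma i+1}$. Since $\sigma<1$, both conclusions follow for small $r$.
\end{proof}

\subsection{The order of contact}

Suppose that $h_\lambda\to H_Q$ on $\R^2$. Then $\omega(\lambda)=\max_{Q_\lambda}|Y|$ is $o(\lambda^\beta)$, and it is positive by analyticity. Define the \emph{order}
\[
d=\liminf_{\lambda\to0}\frac{\log\omega(\lambda)}{\log\lambda}\in[\beta,\infty].
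\]

\begin{proposition}\label{integer}
If $d<\infty$, then $d$ is an integer and {\rm(I)} holds with $j=d$. If $j>\beta$, then $\lambda^{-j}Y(\lambda\rho,\lambda t)$ converges locally uniformly to a nonzero multiple of $Y_j$.
\end{proposition}

\begin{proof}
Let $N<\gamma<N+1$, with $N$ an integer. For small $r$, and then small $\lambda$, we claim that
\begin{equation}\label{three}
\omega(r\lambda)\ge r^\gamma\omega(\lambda)\quad\Longrightarrow\quad\omega(r^2\lambda)\ge c_Nr^N\omega(r\lambda)\ge r^\gamma\omega(r\lambda).
\end{equation}
Indeed, Corollary \ref{improve} with $\Psi=0$ gives $\Psi'\in\PP_N$ such that $|Y-\Psi'|\le C_N\mu^{N+1}\omega(\lambda)$ on $Q_{\mu\lambda}$ for $\mu=r,r^2$. The maximum of $|\Psi'|$ on $Q_{r\lambda}$ is then at least $\omega(r\lambda)/2$. So its maximum on $Q_{r^2\lambda}$ is at least $2c_Nr^N\omega(r\lambda)$. The error there is at most $C_Nr^{N+1}\omega(r\lambda)$, and \eqref{three} follows.

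Take $N=\lfloor d\rfloor$ and $\gamma\in(d,N+1)$. The ratios $\omega(r^{i+1})/\omega(r^i)$ exceed $r^\gamma$ infinitely often. By \eqref{three}, they are eventually at least $c_Nr^N$. Hence $d\le N+\log c_N/\log r$, and letting $r\to0$ gives $d=N$.

For a small fixed $r$, the ratios are thus eventually at least $r^{d+1/2}$. They are also eventually at most $r^{d-1/2}$, since otherwise \eqref{three} would give $d\le d-1/2$. Therefore
\[
\omega(\mu\lambda)\le C\max(\mu^{d+1/2},\mu^{d-1/2})\,\omega(\lambda)
\]
whenever $\lambda$ and $\mu\lambda$ are small.

By Lemma \ref{compact}, the functions $Y(\lambda\rho,\lambda t)/\omega(\lambda)$ converge along subsequences to solutions $Z$ of \eqref{lin} in the half-plane. These have $\|Z\|=1$ and obey the same bound on $Q_\mu$. The derivative estimates for $\mu\to\infty$ show that $Z\in\PP_d$. The bound for $\mu\to0$ then gives $Z=\pm Y_d/\|Y_d\|$. By continuity in $\lambda$, the sign is the same for all subsequences.

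It follows that $\omega(\mu\lambda)/\omega(\lambda)\to\mu^d$, and that $\ell(t)\sim a(|t|)t^d$ with $a(\lambda)=\pm\kappa\lambda^{-d}\omega(\lambda)/\|Y_d\|$. This settles the case $d=\beta$.

If $j=d>\beta$, apply Lemma \ref{iterate} to $X_\lambda$ with $\eps=\pm\lambda^{-\beta}\omega(\lambda)/\|Y_j\|$, choosing first $\delta$ and then $\lambda$ small. Then $Z_0$ is close to $Y_j$, and $\|P_i\|\le|a_i|/2$ for all $i$. By induction, $a_i$ stays close to $1$ and converges. This proves the remaining claims.
\end{proof}

\begin{proposition}\label{finite}
The interface is not constant on any time interval, and the order $d$ is always finite.
\end{proposition}

\begin{proof}
\emph{Step 1: no waiting.} Suppose that $\ell=0$ on an open interval. At each of its times, Lemma \ref{slope} and Propositions \ref{back}, \ref{forward} and \ref{integer} give $h_\lambda\to H_Q$ and $d=\infty$. By Baire's theorem, $|Y|\le C\rho^{\beta+1}$ uniformly on a subinterval, which we centre at $t=0$. Rescaled interior estimates give $|p-1|+\rho|p_\rho|\le C\rho$ for small $\rho$. With $E=(p-1)^2/p$, equation \eqref{X} yields
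\[
|Y_t-LY|=\rho^{\beta-1}|E+\rho E_\rho/k|\le C\rho|Y_\rho| .
\]

We now use the frequency method of \cite{AN,Poon}. Let $\chi(\rho)$ be a cutoff with small support, equal to $1$ on $[0,\rho_2]$. Put $u(y,s)=(\chi Y)(e^{-s}y,-e^{-s})$. Let $|\cdot|_*$ be the norm of $L^2(y^{\nu-1}e^{-ky}dy)$. In this space, $\mathcal L=L-y\partial_y$ is symmetric, and $-\langle\mathcal Lu,u\rangle=k^{-1}|\sqrt y\,u_y|_*^2$. We have $u_s=\mathcal Lu+G$, where, for some $c>0$,
\[
|G|_*\le Ce^{-s/2}|\sqrt y\,u_y|_*+C\exp(-2ce^s).
\]

Suppose that $|u|_*\ge\exp(-ce^s)$ for all large $s$. The quotient $q=-\langle\mathcal Lu,u\rangle/|u|_*^2$ then satisfies
\[
q'=-\frac{2\langle\mathcal Lu+qu,\ \mathcal Lu+qu+G\rangle}{|u|_*^2}\le\frac{|G|_*^2}{2|u|_*^2}\le Ce^{-s}(1+q).
\]
So $q$ is bounded and $(\log|u|_*)'\ge-C$, which contradicts $d=\infty$. Hence, along a sequence $\tau\to0$,
\[
\int_0^{\rho_2}Y(\rho,-\tau)^2\rho^{\nu-1}e^{-k\rho/\tau}d\rho\le\tau^\nu e^{-2c/\tau}.
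\]
This forces $Y(\rho,0)=0$ for small $\rho$, contrary to analyticity.

\emph{Step 2: finite order.} Suppose that $d=\infty$. Choose $\rho_1$ with $Y(\rho_1,0)\ne0$. By Step 1, we can choose $t_1<0$ with $Y(0,t_1)\ne0$, so close to $0$ that $Y(\rho_1,t)\ne0$ on $[t_1,0]$. By analyticity, the zeros of $Y(\cdot,t_1)$ in $[0,\rho_1]$ have a finite total multiplicity $N$. Fix $j>N$. By Rolle's theorem, $Y-\Psi$ has at most $N$ zeros on $\Gamma$ for every sufficiently small $\Psi\in\PP_j$.

For small $\lambda$, put $\eps=\lambda^{(j+1)/\theta}$, and take $\Psi\in\PP_j$ with $\Psi(0,t)=\eps\prod_{i=1}^j(t+i\lambda)$. At the times $-(i+\frac12)\lambda$, $0\le i\le j$, the values $\Psi(0,t)$ alternate in sign and have size at least $\eps(\lambda/2)^j$. This is much larger than both $\eps^{1+\theta}$ and $|Y(0,t)|$. So $\Gamma'$ visits the disjoint sets $\{X>X^+\}$ and $\{X^->X\}$ alternately, $j+1$ times. By Lemma \ref{trace}, $Y-\Psi$ changes sign at least $j$ times on $\Gamma$, a contradiction.
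\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The five alternatives are mutually exclusive. If $c_+>0$, Lemma \ref{slope} gives (A). If $c_+=0$, Proposition \ref{forward} gives (E), (R), or a self-similar limit on $\R^2$. In the last case, if $A_-=0$, then Propositions \ref{integer} and \ref{finite} give (I).

It remains to find the sign of $A_+$ when $A_-\ne0$, so that $x_0\ne x_Q$. The limit satisfies $\bar Y(\rho,0)=(x_0/x_Q-1)\rho^\beta/\beta$. Let $x_0>x_Q$, and choose $t_2>0$ such that $\bar Y(1,t)>0$ on $[0,t_2]$. For the rectangle $[0,1]\times[0,t_2]$, we have $\bar Y-\eps Y_1\ge-o(\eps)$ on $\Gamma$ as $\eps\to0^+$. By \eqref{max}, $\bar Y(0,t_2)\ge\eps t_2-o(\eps)$, so $A_+>0$. The case $x_0<x_Q$ is symmetric. Thus (S) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to work near the origin. By analyticity and Proposition \ref{finite}, there is a rectangle with $t_1<0<t_2$ such that $|Y|>\delta>0$ at $(0,t_1)$ and on the right side. By analyticity, the truncation of $Y$ to $[-\delta,\delta]$ is piecewise monotone along $\Gamma$.

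Suppose that $Y(0,\cdot)$ rises and falls alternately through times $s_1<\dots<s_N$ at which $|Y|<\delta/2$. Apply Lemma \ref{trace}, for small $\eps$, with $G_i=\{Y>Y(0,s_i)-\eps\}$ at the peaks and $G_i=\{Y<Y(0,s_i)+\eps\}$ at the troughs. The truncation then oscillates equally often along $\Gamma$, so $N$ is bounded. Hence $\ell$ is piecewise monotone near $0$. The monotonicity is strict by Proposition \ref{finite}.
\end{proof}

\section{Construction of turning interfaces}

\subsection{Integer laws}

\begin{lemma}\label{shoot}
Let $j>\beta$ be an integer. Let $X^P$ be solutions on $Q_1$ which depend continuously on $P$ in the closed unit ball of $\PP_{j-1}$, and suppose that $\|\eps^{-1}Y^P-Y_j-P\|\le\delta$. If $\delta$ is small and $0<|\eps|\le\eps_0(\delta)$, then $Y^P(0,t)\sim a\eps t^j$ for some $P$ and some $a>0$.
\end{lemma}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be continuous, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. In the notation of Lemma \ref{iterate}, put
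\[
e_i(P)=(P_{i+1}-\mathcal SP_i)\prod_{l\le i}\chi(\|P_l\|).
\]
That lemma and induction give $\|e_i\|\le C\delta r^{\sigma i}$. The map $P\mapsto P-P_0-\sum_{i\ge0}\mathcal S^{-i-1}e_i$ is continuous and has norm at most $C\delta$. By Brouwer's theorem it has a fixed point.

At the fixed point, induction shows that $P_i=-\sum_{l\ge i}\mathcal S^{i-l-1}e_l$, so that $\|P_i\|\le C\delta r^{\sigma i}\le1/2$ for all $i$. Lemma \ref{iterate} therefore applies at every step, and $Z_i\to aY_j$ uniformly on $Q_1$ with $|a-1|\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(a) and (b)]
(a) Let $\lambda$ be small, and put
\[
\eps=\pm\lambda^{(j+1)/\theta},\qquad\Psi=\eps\big[Y_j+\lambda^jP(\rho/\lambda,t/\lambda)\big].
\]
At time $-2\lambda$, prescribe the increasing part of the data by $X=X^+(\rho,-2\lambda)$ for $0\le\rho\le1$, with $X^+$ from Lemma \ref{barrier}. Complete the data by even reflection about the top. By finite propagation, $X$ is continuous down to the initial time for $\rho\le1/2$.

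Near $x_*=\kappa X_0(1/2)$, comparison keeps $h$ between positive constants for a fixed short time. There $h^{m+1}-H_Q^{m+1}$ solves a uniformly parabolic linear equation with bounded coefficients, and it is initially $O(\eps)$. The barrier $e^{C(t+2\lambda)/\lambda}\cosh((x-x_*)/\sqrt\lambda)$ bounds the lateral contribution by $Ce^{-c/\sqrt\lambda}$. Hence $|Y(1/2,t)|\le C|\eps|$ for $-2\lambda\le t\le\lambda$.

Apply \eqref{max} on $[0,1/2]\times[-2\lambda,\lambda]$ to the polynomials $\Psi\pm K|\eps|Y_{j+1}(\rho,t+2\lambda)$, with $K$ large. This gives
\begin{equation}\label{approx}
|Y-\Psi|\le C|\eps|\lambda^{j+1}\quad\text{on }Q_\lambda .
\end{equation}
For small $\lambda$, Lemma \ref{shoot} applies to the family $X_\lambda$, with $\eps\lambda^{j-\beta}$ in place of $\eps$. It produces the required point of type (I).

Alternatively, choose $P$ so that $t^j+P(0,t)$ has $j$ simple zeros in $(-1,1)$. Then \eqref{approx} and Theorem \ref{thm2} give at least $j-1$ turning times.

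(b) Suppose that $\lambda^{-2}Y(\lambda\rho,\lambda t)\to aY_2$ with $a\ne0$. Fix a small $\lambda$ and put $\eps=a\lambda^{2-\beta}$. If $\tilde X$ comes from sufficiently close data, then $\eps^{-1}(\tilde X_\lambda-X_0)$ is close to $Y_2$ on $Q_2$. For $P=b_0+b_1Y_1$, set
\[
X^P(\rho,t)=\tilde X_\lambda(\rho,t+b_1/2)+\eps(b_0-b_1^2/4).
\]
Since $Y_2(\rho,t+s)=Y_2+2sY_1+s^2$, Lemma \ref{shoot} applies. Each $X^P$ is a translate of $\tilde X_\lambda$. So the perturbed solution has a nearby quadratic turning point of the same sign.
\end{proof}

\subsection{Corners}

The next lemma shows that, for a nearly flat solution, the interface cannot come to rest gradually.

\begin{lemma}\label{flat}
Let $h^i$ be normalized solutions with $c_+=0$, and suppose that $g^i\to-t$ locally uniformly in $\R\times(-1,0)$. Then the origin is of type {\rm(R)} for large $i$.
\end{lemma}

\begin{proof}
Take $\eta$ and $C_0$ from Lemma \ref{wedge}, and put $\rho_1=2+2C_0^{1/\alpha}$. Fix $R\ge1/\eta$ with $R^\beta\ge\kappa(W(\rho_1)+3)$, and let $\tau_1=\eta/R$ and $\Lambda=H_*(2/R)^\alpha$. Call a scale $\lambda$ \emph{good} if
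\[
\tfrac12<g_\lambda<2\quad\text{and}\quad\kappa W'(g_\lambda)\,\partial_xg_\lambda<1\qquad\text{for }|x|\le R^\beta,\ t=-1 .
\]

Suppose that all scales in $(\lambda_*,2\tau_1]$ are good, with $\lambda_*$ small. Put $\lambda=\lambda_*^{2/(1+\beta)}$, so that $\lambda^\beta\ll\lambda_*\ll\lambda$. Lemma \ref{wedge} gives $g_\lambda<\rho_1$ for $x\le R^\beta$ and $-1\le t\le-\lambda_*/\lambda$. Since $\lambda$ is good, Lemma \ref{cross} applies to $X_\lambda$ on $[0,\rho_1]\times[-1,-\lambda_*/\lambda]$. On the top it gives $\partial_\rho X_\lambda\ge W'\ge1$ wherever $|u|<2$. By \eqref{H1}, bounded sets at the scale $\lambda_*$ correspond to points where $u=o(1)$. So, on every bounded set,
\begin{equation}\label{grad}
0\le\kappa\,\partial_xg_{\lambda_*}(x,-1)\le(\lambda_*/\lambda)^{\beta-1}\to0\qquad\text{as }\lambda_*\to0 .
\end{equation}

Suppose that infinitely many $h^i$ have a bad scale in $(0,2\tau_1]$, and let $\lambda_i$ be the largest. By hypothesis, $\lambda_i\to0$. By \eqref{grad}, \eqref{H1} and \eqref{kato}, a subsequence of $g^i_{\lambda_i}$ converges to a flat solution $(t_e-t)_+$ for $-1\le t<0$. The bound \eqref{H1} excludes $t_e>0$. If $t_e<0$, Lemma \ref{nondeg} sends the rescaled interfaces to $+\infty$ at a negative time, contrary to Lemma \ref{slope}. So $t_e=0$, and $\lambda_i$ is good for large $i$, a contradiction.

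For large $i$, all scales in $(0,2\tau_1]$ are therefore good. Then \eqref{grad} shows that the profile $H_-$ of $h^i$ is a positive constant. Hence $A_-=-\infty$, and Proposition \ref{forward} gives (R).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(c)]
Here $t$ is measured from the initial time. If $h(x_1,t_1)=0$ with $1/2\le t_1\le3$, then \eqref{segment}, \eqref{AB} and Gronwall's inequality give
\begin{equation}\label{H3}
v(x,t)\le Ct^{-m/(m+2)}\,\frac{1+(x-x_1)^2}{t_1-t},\qquad0<t<t_1 .
\end{equation}

For large $N$ and $\mu\ge H_*$, take data which are even about $N+2$, vanish for $x\le-N-1$, equal $H_*$ on $[-N,N]$, equal $\mu$ on $[N+1,N+3]$, and are linear in between. By \eqref{H3}, $h^{m+1}$ has a bound which is integrable at $t=0$. Testing \eqref{heat} on $[N+1,N+3]\times[0,1/4]$, we see that a zero at $(x_1,t_1)$ forces an upper bound on $\mu$ which depends only on $|x_1-N|$. This has two consequences. There is $\mu_0$, independent of $N$, such that $T>3$ for $\mu\ge\mu_0$. Also, for fixed $N$ and large $\mu$, we have $\ell<0$ on $[1/2,2]$.

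For $\mu=\mu_0$, \eqref{kato} shows that $g\to(1-t)_+$ locally uniformly as $N\to\infty$. By Lemma \ref{nondeg}, $\ell(2)>0$ for large $N$. By continuity in $\mu$, there is a solution $h^N$ in our family, with $\mu\ge\mu_0$, such that $\max_{[1/2,2]}\ell=0$. By comparison, its interface tends to $-\infty$ locally uniformly in $0<t<1$.

We claim that, for large $N$ and all data close enough to those of $h^N$, we have $c_+>0$ at each time where $\ell$ attains its maximum over $[1/2,2]$. Such a time exceeds $1/2$. By Theorem \ref{thm2} and Lemma \ref{slope}, it is then an anti-reversal of type (A).

If the claim fails, then along a sequence $N\to\infty$ there are solutions $\tilde h^N$, as close to $h^N$ as we wish, with $c_+=0$ at a maximum time $t_N$. We may assume that $\tilde\ell^N(t_N)\to0$ and $t_N\to\bar t\ge1$. By \eqref{H3} and \eqref{kato}, $\tilde g^N\to(1-t)_+$ for $0<t<\bar t$. If $\bar t>1$, Lemma \ref{nondeg} contradicts the maximality of $\tilde\ell^N(t_N)$. So $\bar t=1$.

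Rescale $\tilde h^N$ about $(\tilde\ell^N(t_N),t_N)$ by a small fixed factor. The resulting solutions are normalized, by \eqref{AB}, by $T>3$, and because the peak of $h^N$ is at $N+2$. They satisfy the hypotheses of Lemma \ref{flat}. So $t_N$ is of type (R) for large $N$, which is impossible at an interior maximum.
\end{proof}

\section{Conclusion}

The matched self-similar solutions of \cite{FPFR,FP} describe every reversal whose rescaled limit differs from $H_Q$. All other reversals follow an integer law. Both the quadratic law (for $m+3n<3$) and the corner (for all exponents) occur on open sets of data. The quadratic law covers the population model $m=2$, $n=0$, for which the computations of \cite{FP} found no self-similar reversing profile.

Several questions are not settled here.
\begin{itemize}
\item[(i)] We have not proved existence or uniqueness of the profiles in (S) for given exponents.
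\item[(ii)] We do not know whether (I) occurs with $j=\beta$, or what the slowly varying factor would then be.
\item[(iii)] We do not know whether a compactly supported solution can realize (E), although it cannot do so at a reversal. Profiles with the exceptional growth do exist: one is $H_-=(\xi/2+2/3)_+$ for $m=2$, $n=0$.
\end{itemize}

\end{document}
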